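\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof that Optimal Waiting Times Emerge\\ in Provision-After-Wait}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the Provision-after-Wait model of Braverman, Chen and Kannan, where a payer sets a quota for each hospital and patients trade their preferences against waiting times. They proved that, for generic patients and a particular tie-breaking rule, the waiting times rise to those of the optimal equilibrium in finite time and never exceed them.

We give a short proof of this theorem by counting the people in line. The total excess of the lines over their equilibrium lengths never grows, and their total shortfall drops by at least one patient per time unit until it is gone. The proof works for all valuations and all ways of breaking ties. It also improves the bound on the convergence time, from $2k\lambda_{\max}MSW$ to a tight bound that is at most $MSW$. Here $k$ is the number of hospitals, $\lambda_{\max}$ is the largest quota, and $MSW$ is the social welfare without rationing.
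\end{abstract}

\section{Introduction}

In this paper we study how waiting times form when medical care is rationed by waiting instead of by price. In the model of Braverman, Chen and Kannan \cite{BCK}, patients of $m$ types arrive at a constant rate and choose among $k$ hospitals. A payer covers the treatments, but only up to a quota of $\lambda_i$ patients per time unit at hospital $H_i$. When more patients come, a line forms, and later arrivals weigh the wait against their preference for $H_i$. Given the quotas there may be many equilibria, and the best one has the shortest waiting times $\bar w$ at all hospitals at once.

Our subject is the convergence theorem of \cite{BCK}, which says that the payer obtains this equilibrium by setting the quotas alone. It consists of their Theorems 3--5,\footnote{Theorem numbers and comparisons refer to the December 2013 arXiv version of \cite{BCK}.} and has by far the longest proof among their main results. That proof first shows that generic patients have a forest as their demand graph, and uses the forest to define a tie-breaking rule. It then rounds fractional demands leaf by leaf, differentiates a potential along demands that may be discontinuous, and bounds the derivative by Jensen's inequality. Two ideas let us prove convergence without any of these steps.

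\paragraph{Comparing sets of hospitals.}
Given any waiting times, split the hospitals according to whether they are above or below $\bar w$. Those above receive, in total, at most their quota. Those below, if there are any, receive at least one patient more than their quota. Both facts hold however ties are broken.

\paragraph{Counting the people in line.}
The line at $H_i$ has length $\lambda_iw_i$ and grows at the rate of the excess demand there. So we measure progress by how many people the lines have above and below their equilibrium lengths. The two facts just stated are exactly bounds on the derivatives of these two numbers.

\subsection{Main results}

\subsubsection*{The optimal equilibrium}

We first recover Theorem 3 of \cite{BCK}, together with the classical existence of $\bar w$. The only combinatorial result we use is Hall's marriage theorem.

\smallskip\noindent
{\sc Theorems \ref{thm:min} and \ref{thm:unique}.} (rephrased) {\em For any quotas there is a least equilibrium waiting time vector $\bar w$, and one of its entries is $0$. For independent patients it supports a unique assignment, which fills every hospital with a positive wait.}

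\subsubsection*{Reaching the optimal equilibrium}

Next we obtain Theorems 4 and 5 of \cite{BCK}, under weaker hypotheses and with a better bound.

\smallskip\noindent
{\sc Theorem \ref{thm:main}.} (rephrased) {\em For any valuations and any tie-breaking, the waiting times never exceed $\bar w$, and they equal $\bar w$ from time $\sum_i\lambda_i\bar w_i\le MSW$ on.}

\smallskip\noindent
The whole proof consists of Lemmas \ref{lem:count} and \ref{lem:compare}, Theorem \ref{thm:min}, and the computation in Section \ref{sec:dynamics}. It does not use Theorem \ref{thm:unique}.

\subsubsection*{Budgets and lotteries}

Section \ref{sec:other} is a supplement on the two other positive results of \cite{BCK}. It derives a faster version of their approximation algorithm from Theorem \ref{thm:min}, and proves their theorem on lotteries by a standard argument. Their NP-hardness proof is a short reduction from knapsack, and we have nothing to add to it.

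\subsection{Discussion and open problems}

Genericity turns out to matter only for deciding who goes where, and not for the waiting times. Starting from empty lines does matter. If the quotas sum to exactly $m$, then adding a constant to all entries of $\bar w$ gives another rest point. From an arbitrary start, our proof shows that the shortfall still vanishes in finite time and that the excess never grows. It would be interesting to know whether the same two quantities give sharp estimates when patients arrive one by one at random.

\subsection{Additional related work}

With fixed quotas the model is an assignment market, whose least equilibrium prices go back to \cite{SS}. In \cite{DGS} the authors find these prices by an auction based on overdemanded sets and Hall's theorem, and in \cite{MT} the authors characterize them by counting conditions. Our Lemma \ref{lem:count} is a version of those conditions, and we claim no novelty for it. We prove it by minimizing a perturbed dual objective of the assignment problem. The unperturbed objective is the Lyapunov function of \cite{Aus} and the potential of \cite{BCK}.

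The closest argument to ours is in \cite{BCK} itself, and we know of no other proof of their theorem. To bound the derivative of their potential, they show that the hospitals {\em farthest} below $\bar w$ are overdemanded by at least one patient. We apply such a count to {\em all} hospitals below $\bar w$, which makes it a direct measure of progress. Using the distance to equilibrium as a Lyapunov function is classical for gross substitutes \cite{ABH}, as is the link between order preservation and $L^1$ estimates \cite{CT}.

In \cite{CCO} the authors use a potential function to prove finite-time convergence in fluid queuing networks with a single type of user. In \cite{ALQS} the authors analyze waiting lists with random arrivals as stochastic gradient descent. Finally, the authors of \cite{CCS} study the complexity of choosing the quotas, and do so in particular for patients who share a ranking of the hospitals.

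\section{The Provision-After-Wait Model}

The model has the following ingredients.
\begin{itemize}
\item There are hospitals $H_1,\dots,H_k$ and patients $P_1,\dots,P_m$. Patient $P_j$ has a real value $v_{ij}\ge0$ for $H_i$. We let $MSW=\sum_j\max_i v_{ij}$.
\item Hospital $H_i$ has an integer {\em quota} $\lambda_i\ge0$. We write $\lambda(S)=\sum_{i\in S}\lambda_i$ for $S\subseteq[k]$, and assume $\lambda([k])\ge m$.
\item Given {\em waiting times} $w\in\mathbb R_{\ge0}^k$, the {\em utility} of $P_j$ is $u_j(w)=\max_i(v_{ij}-w_i)$. The hospitals attaining the maximum are his {\em favorites at $w$}.
\item A {\em demand at $w$} is a matrix $d_{ij}\ge0$ with $\sum_i d_{ij}=1$ for each $j$, such that $d_{ij}>0$ only if $H_i$ is a favorite of $P_j$ at $w$. We write $d_i=\sum_jd_{ij}$ and $d(S)=\sum_{i\in S}d_i$.
\end{itemize}

\begin{definition}
An {\em equilibrium} is a pair $(w,h)$, where $h:[m]\to[k]$ sends each patient to a favorite at $w$, $|h^{-1}(i)|\le\lambda_i$ for all $i$, and $u_j(w)\ge0$ for all $j$. Its {\em social welfare} is $\sum_ju_j(w)$.
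\end{definition}

\section{The Structure of the Optimal Equilibrium}

\subsection{Two counting inequalities}

Let $\delta=1/(k+1)$ and
\[
F(w)=\sum_i(\lambda_i+\delta)w_i+\sum_ju_j(w).
\]
Since $u_j(w)\ge-\min_iw_i$ and $\lambda([k])\ge m$, we have $F(w)\ge\delta\sum_iw_i$ on $\mathbb R^k_{\ge0}$. Thus the continuous function $F$ has a minimizer there. We fix one and call it $\bar w$. Theorem \ref{thm:min} will show that it is the vector so denoted in \cite{BCK}.

For $S\subseteq[k]$, let $O(S)$ be the set of patients whose favorites at $\bar w$ are {\em only} in $S$, and let $N(S)$ be the set of patients with {\em some} favorite at $\bar w$ in $S$.

\begin{lemma}\label{lem:count}
For every $S\subseteq[k]$:
\begin{itemize}
\item[(a)] $|O(S)|\le\lambda(S)$;
\item[(b)] if $S\ne\emptyset$ and $\bar w_i>0$ for all $i\in S$, then $|N(S)|\ge\lambda(S)+1$.
\end{itemize}
\end{lemma}

\begin{proof}
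Take $\eta>0$ small. Raising the waiting times in $S$ by $\eta$ lowers $u_j$ by $\eta$ for $j\in O(S)$ and leaves the other utilities unchanged. As $F$ cannot decrease, $|O(S)|\le\lambda(S)+\delta|S|<\lambda(S)+1$.

In case (b) we may also lower the waiting times in $S$ by $\eta$. This raises $u_j$ by $\eta$ for $j\in N(S)$ and leaves the other utilities unchanged, so $|N(S)|\ge\lambda(S)+\delta|S|>\lambda(S)$. Both statements follow because $|O(S)|$, $|N(S)|$ and $\lambda(S)$ are integers.
\end{proof}

These counts at $\bar w$ control the demand at every other vector.

\begin{lemma}\label{lem:compare}
Let $d$ be a demand at $w\in\mathbb R^k_{\ge0}$, and let $S^+=\{i:w_i>\bar w_i\}$ and $S^-=\{i:w_i<\bar w_i\}$. Then
\[
d(S^+)\le\lambda(S^+),\qquad\text{and}\qquad d(S^-)\ge\lambda(S^-)+1\ \text{ if } S^-\neq\emptyset.
\]
\end{lemma}

\begin{proof}
Suppose $H_i$ is a favorite of $P_j$ at $w$, and $H_\ell$ is a favorite of $P_j$ at $\bar w$. Adding $v_{ij}-w_i\ge v_{\ell j}-w_\ell$ and $v_{\ell j}-\bar w_\ell\ge v_{ij}-\bar w_i$ gives
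\[
w_i-\bar w_i\le w_\ell-\bar w_\ell .
\]
So $i\in S^+$ implies $\ell\in S^+$: only patients in $O(S^+)$ put any demand on $S^+$. Likewise $\ell\in S^-$ implies $i\in S^-$: patients in $N(S^-)$ put all their demand on $S^-$. Thus $d(S^+)\le|O(S^+)|$ and $d(S^-)\ge|N(S^-)|$. Now apply Lemma \ref{lem:count}, noting that $\bar w_i>w_i\ge0$ for $i\in S^-$.
\end{proof}

\subsection{Minimality and uniqueness}

\begin{theorem}\label{thm:min}
We have $\min_i\bar w_i=0$, and there is an equilibrium $(\bar w,\bar h)$. Every equilibrium $(w,h)$ satisfies $w\ge\bar w$ coordinatewise, so $(\bar w,\bar h)$ maximizes the utility of every patient.
\end{theorem}

\begin{proof}
If all $\bar w_i$ were positive, Lemma \ref{lem:count}(b) would give $m\ge\lambda([k])+1$. So $\min_i\bar w_i=0$, and hence $u_j(\bar w)\ge0$ for all $j$.

Give $H_i$ exactly $\lambda_i$ slots. If $J$ is a set of patients and $S$ is the set of all their favorites at $\bar w$, then $|J|\le|O(S)|\le\lambda(S)$. By Hall's theorem the patients can be matched to distinct slots at their favorites, which gives $\bar h$.

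Finally, an equilibrium $(w,h)$ defines a demand at $w$ with $d_i\le\lambda_i$ for all $i$. By Lemma \ref{lem:compare}, $S^-$ is empty.
\end{proof}

Call the patients {\em independent} if no two disjoint nonempty sets of entries of $(v_{ij})$ have the same sum.\footnote{This is the property used in the proofs of \cite{BCK}. Their definition forbids two different sets of entries, both containing positive numbers, with the same sum. It implies ours unless all values are $0$, since a zero entry could be added to a set without changing its sum. When all values are $0$, uniqueness can fail.}

\begin{theorem}\label{thm:unique}
If the patients are independent, then $\bar h$ is the only assignment forming an equilibrium with $\bar w$, and $|\bar h^{-1}(i)|=\lambda_i$ whenever $\bar w_i>0$.
\end{theorem}

\begin{proof}
Join each patient to his favorites at $\bar w$, and merge the hospitals with $\bar w_i=0$ into one node $r$, keeping parallel edges. The resulting graph $G$ has no cycle. Indeed, if a cycle enters $P_j$ from $H_i$ and leaves to $H_\ell$, then $v_{ij}-v_{\ell j}=\bar w_i-\bar w_\ell$. Around the cycle the right-hand sides sum to $0$, contradicting independence.

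Given any equilibrium $(\bar w,h)$, direct the edge between $H_{h(j)}$ and $P_j$ toward $P_j$, and his other edges away from him. Let $S$ be the set of hospitals not reachable from $r$; they all have $\bar w_i>0$. If $h(j)\notin S$, then $P_j$ and all his favorites are reachable. So $h$ sends $N(S)$ into $S$, giving $|N(S)|\le\lambda(S)$. By Lemma \ref{lem:count}(b), $S$ is empty.

Thus $G$ is a tree directed away from $r$, and $h$ sends each patient along the edge to his parent. This determines $h$. A hospital with $\bar w_i>0$ has at least $\lambda_i+1$ neighbors by Lemma \ref{lem:count}(b). All but one are its children and are assigned to it, so its quota is filled.
\end{proof}

\section{The Convergence of the Waiting Times}\label{sec:dynamics}

Now each $P_j$ is a type of patient arriving at rate $1$, and $H_i$ serves at rate $\lambda_i$. As in \cite{BCK}, the quotas in this section are positive.

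\begin{definition}
A {\em trajectory} is a Lipschitz function $w:[0,\infty)\to\mathbb R_{\ge0}^k$ with $w(0)=0$, together with a demand $d(t)$ at $w(t)$ for each $t$, such that for almost every $t$ and all $i$,
\begin{equation}\label{eq:dyn}
\lambda_i w_i'(t)=
\begin{cases}
d_i(t)-\lambda_i&\text{if } w_i(t)>0\text{ or }d_i(t)\ge\lambda_i,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{definition}

In \cite{BCK}, $w$ is continuous, Equation \eqref{eq:dyn} gives its right derivative at every $t$, and $d(t)$ obeys an additional tie-breaking rule. A continuous function with a bounded right derivative is Lipschitz, so each of their trajectories is one of ours.

\begin{theorem}\label{thm:main}
Let $W=\sum_i\lambda_i\bar w_i$. Then $W\le MSW$, and along every trajectory:
\begin{itemize}
\item[(1)] $w(t)\le\bar w$ for all $t$;
\item[(2)] if $w(t)=\bar w$, then $w(s)=\bar w$ for all $s\ge t$;
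\item[(3)] if $w(t)\ne\bar w$, then the right-hand side of \eqref{eq:dyn} is positive for some $i$; and
\item[(4)] $w(t)=\bar w$ for all $t\ge W$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $u_j(\bar w)\ge0$ for all $j$, we have $W\le F(\bar w)\le F(0)=MSW$.

Write $x_+=\max\{x,0\}$, and define the {\em excess} and the {\em shortfall} of the lines by
\[
X(t)=\sum_i\lambda_i\,(w_i(t)-\bar w_i)_+,\qquad Y(t)=\sum_i\lambda_i\,(\bar w_i-w_i(t))_+ .
\]
Then $X(0)=0$ and $Y(0)=W$. All the summands are Lipschitz, so at almost every $t>0$ they are differentiable and \eqref{eq:dyn} holds. Fix such a $t$, and let $S^+$ and $S^-$ be the sets of Lemma \ref{lem:compare} for $w(t)$. A summand equal to $0$ is at its minimum, so its derivative is $0$. By \eqref{eq:dyn} we have $\lambda_iw_i'\ge d_i-\lambda_i$, with equality if $w_i>0$, and in particular for $i\in S^+$. Lemma \ref{lem:compare} now gives
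\begin{align*}
X'(t)&=\sum_{i\in S^+}\lambda_iw_i'(t)=d(S^+)-\lambda(S^+)\le0,\\
Y'(t)&=-\sum_{i\in S^-}\lambda_iw_i'(t)\le\lambda(S^-)-d(S^-)\le-1\qquad\text{if }Y(t)>0,
\end{align*}
while $Y'(t)=0$ if $Y(t)=0$.

A Lipschitz function is the integral of its derivative. Hence $X\equiv0$, which is Statement (1), and $Y$ is non-increasing, which gives Statement (2). If $Y(t)>0$, then $Y$ is positive on all of $[0,t]$, so $0<Y(t)\le W-t$. This gives Statement (4). Finally, at any $t$ with $w(t)\neq\bar w$ the set $S^-$ is nonempty by Statement (1). By Lemma \ref{lem:compare} some $i\in S^-$ has $d_i(t)>\lambda_i$, which is Statement (3).
\end{proof}

\begin{remark}
By Statement (1), every arriving patient does at least as well as in the optimal equilibrium. For independent patients the assignment emerges too. At almost every $t\ge W$, Equation \eqref{eq:dyn} forces $d_i(t)\le\lambda_i$ for all $i$. Such demands at $\bar w$ form a bipartite flow polytope, whose vertices are integral and thus are equilibrium assignments. By Theorem \ref{thm:unique} its only point is $\bar h$.
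\end{remark}

\begin{remark}
The bound $W$ is tight. Take $\lambda=(q,1)$ and $q+1$ patients with $\Delta=\min_j(v_{1j}-v_{2j})>0$. Then $\bar w=(\Delta,0)$, and everybody chooses $H_1$ while $w_1<\Delta$. So $w_1(t)=t/q$ until time $q\Delta=W$.
\end{remark}

\section{The Approximation Algorithm and the Randomized Assignment}\label{sec:other}

\subsection{Meeting the budget up to a small deficit}

Suppose a treatment at $H_i$ costs $c_i\ge0$, and the payer has a budget $B>0$ with $B\ge m\min_ic_i$. Let $SW_{OEA}$ be the largest social welfare of an equilibrium, for any quotas, whose cost $\sum_jc_{h(j)}$ is at most $B$. Theorem 2 of \cite{BCK} achieves the guarantee below in time $O((\log_{1+\epsilon}m)^km^4)$ by rounding the optimal quotas. We follow their scheme but round the money, which is faster for fixed $\epsilon$ and large $m$.

\begin{theorem}
For any $\epsilon>0$, an equilibrium with cost at most $(1+\epsilon)B$ and social welfare at least $SW_{OEA}$ can be found in time $O((e+e/\epsilon)^kk^3m^3)$.
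\end{theorem}

\begin{proof}
Let $\beta=\epsilon B/k$. Try all vectors $b$ of $k$ positive integers with sum at most $k+k/\epsilon$; there are $\binom{\lfloor k+k/\epsilon\rfloor}{k}\le(e+e/\epsilon)^k$ of them. Let $\lambda_i$ be the largest integer in $[0,m]$ with $\lambda_ic_i\le b_i\beta$. If $\lambda([k])\ge m$, compute $(\bar w,\bar h)$, whose cost is at most $\beta\sum_ib_i\le(1+\epsilon)B$. Output the best equilibrium found.

If an optimal $(w,h)$ sends $n_i$ patients to $H_i$, then the vector $b_i=\lfloor n_ic_i/\beta\rfloor+1$ is tried and gives $\lambda_i\ge n_i$. So $(w,h)$ is an equilibrium for these quotas, and Theorem \ref{thm:min} gives the welfare bound.

Minimizing $F$ is the linear programming dual of a transportation problem with $m$ unit supplies and capacities $\lambda_i+\delta$. After scaling these by $k+1$, the successive shortest path algorithm \cite{AMO} makes at most $(k+1)m$ augmentations, each in time $O(km(k+m))$. It returns $\bar w$, which is integral if the values are. One bipartite matching then gives $\bar h$.
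\end{proof}

\subsection{Lotteries for two hospitals}

Here the patients are the points $x\in[0,1]$, and $x$ gains $v(x)\ge0$ from the better of two hospitals, with $v$ non-decreasing. A {\em lottery} is a set of contracts $(p,w)\in[0,1]\times[0,\infty)$. Patient $x$ picks one maximizing $p\,(v(x)-w)$, with the smallest $p$ in case of ties. Let $p(x)$ be his probability and $u(x)$ his utility. The randomized assignment offers only $(B,0)$, and has social welfare $B\int_0^1v$. The following is Theorem 6 of \cite{BCK}. The proof is the envelope argument of \cite{Mye}, as used for money burning in \cite{HR}, and is not new.

\begin{theorem}
If $v$ is concave and $\int_0^1p=B$, then $\int_0^1u\le B\int_0^1v$.
\end{theorem}

\begin{proof}
Patient $y$ could take the contract of $x$, so $u(y)-u(x)\ge p(x)(v(y)-v(x))$. Exchanging $x$ and $y$ shows that $p$ is non-decreasing and that $|u(y)-u(x)|\le|v(y)-v(x)|$. Hence $u$, like $v$, is absolutely continuous on $(0,1]$, and $u'=pv'$ almost everywhere. Also $u(0^+)\le p(0^+)v(0^+)\le Bv(0^+)$. Since $p$ is non-decreasing and $(1-x)v'(x)$ is non-increasing, Chebyshev's integral inequality gives
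\[
\int_0^1u=u(0^+)+\int_0^1p(x)(1-x)v'(x)\,dx\le Bv(0^+)+B\int_0^1(1-x)v'(x)\,dx=B\int_0^1v.\qedhere
\]
\end{proof}

\end{document}
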